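\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, fullpage}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\Hb}{\overline{\mathbb H}{}^3}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Fixed Point Proof of the Rigidity of Convex Sets in Hyperbolic 3-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Luo, Luo and Rao states that a closed convex set in hyperbolic 3-space whose limit set has zero length is determined by the path metric on its boundary. We give a short proof. Two convex sets with isometric boundaries, however they are placed, have at most two pairs of corresponding points in which one point lies on an outward normal ray at the other. If the boundary isometry is not a congruence, some placement has three such pairs. The proof uses the fixed point theorems of Lefschetz and Brouwer and one length--area estimate. It uses neither the Pogorelov map nor Pogorelov's rigidity theorem, and it treats compact, non-compact and two-dimensional sets together.
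\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Background and main result.}
The rigidity theory of convex surfaces begins with the theorems of Cauchy and Alexandrov on polyhedra. Pogorelov \cite{Pog} removed all assumptions on the surface: an isometry between the boundaries of two compact convex bodies in $\R^3$ is the restriction of a congruence. The compact case in $\H^3$ is due to Milka \cite{Mil} (see the account in \cite{Bor}), and the case of ideal polyhedra to Rivin \cite{Riv}.

For a closed convex set $X\subset\H^3$, let $\overline X$ be its closure in $\Hb=\H^3\cup\partial\H^3$, and let $\Lambda_X=\overline X\cap\partial\H^3$ be its \emph{limit set}. If $\dim X=2$, then $\partial X$ denotes the double of $X$. By the \emph{length} of a subset of the round sphere $\partial\H^3$ we mean its 1-dimensional Hausdorff measure. We give a new proof of the main theorem of \cite{LLR}.

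\begin{theorem}[Luo--Luo--Rao]\label{main}
Let $X,Y\subset\H^3$ be closed convex sets of dimension at least two whose limit sets have zero length. Then every isometry $f\colon\partial X\to\partial Y$ of the intrinsic path metrics extends to an isometry of $\H^3$ carrying $X$ to $Y$. The hypothesis is sharp: for every $\epsilon>0$, the conclusion fails for some pair whose limit sets have length less than $\epsilon$.
\end{theorem}

The limit sets may be empty, so the compact case is included. Applied to convex hulls of discrete sets, the theorem gives the discrete Liouville theorem used in the uniformization of polyhedral surfaces \cite{LLR,LLRZ}.

\bigskip
\noindent{\bf Earlier proofs.}
When both sets are 3-dimensional, the argument of \cite{LLR} transfers the surfaces to $\R^3$ by the Pogorelov map. It fills in the missing points using an extension theorem for locally convex functions, checks that the path metrics are unchanged, and applies Pogorelov's theorem. Two further arguments deal with 2-dimensional sets. Zhao \cite{Zha} follows the same route and allows disks in the limit sets. Both papers rely on a convexity property of the Pogorelov map that is quoted from spherical geometry. Remark \ref{rem:pog} shows that this property does not hold in $\H^3$ as stated, which is a further reason to want an independent proof. The related problem for convex cores of convex co-compact manifolds was solved by Dular and Schlenker \cite{DS}, by variational methods.

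\bigskip
\noindent{\bf Main ideas of the proof.}
Call $p\in\partial X$ a \emph{normal point} if $f(p)$ lies on an open outward normal ray of $X$ at $p$, or if $p$ lies on an open outward normal ray of $Y$ at $f(p)$. This depends on the position of $Y$, which we are free to move. There are three steps.
\begin{enumerate}
\item The nearest point map contracts lengths, so a normal point is an attracting fixed point and has index $1$. If no point coincides with its image, even at infinity, the Lefschetz formula allows at most two normal points.
\item Coincidences can be removed by an arbitrarily small motion of $Y$. This is where zero length is needed.
\item If $f$ changes the distance in $\H^3$ between some two points, Brouwer's theorem yields a position with three normal points.
\end{enumerate}
The plan of normalizing at three points and then counting fixed points is modelled on the work of Schramm and of He and Schramm on circle packings and circle domains \cite{Sch,HS93}. Step (2) adapts the length--area method, used for circle domains in \cite{HS94}. Index arguments for smooth convex surfaces and their infinitesimal bendings are classical; see \cite{Vek}. I have not found steps (1) and (3) in the literature.

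\bigskip
\noindent{\bf Organization.}
Section \ref{sec:prelim} collects standard facts and fixes the notation. Steps (1), (2) and (3) occupy Sections \ref{sec:normal}, \ref{sec:coinc} and \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convex surfaces}
Let $X$ be as in Theorem \ref{main}. In the Klein model, $\overline X$ is a compact convex subset of $\R^3$. If $\dim X=3$, let $S_X$ be its boundary in $\R^3$. If $\dim X=2$, let $S_X$ consist of two copies of $\overline X$, the \emph{sheets}, glued along their relative boundary, the \emph{rim}. In both cases $S_X$ is a 2-sphere with a natural map $x\colon S_X\to\overline X$.

Each point of $\Lambda_X$ has exactly one preimage, called an \emph{ideal point}. The remaining points of $S_X$ form $\partial X$. The length of a curve in $\partial X$ is the hyperbolic length of its image, and the resulting path metric induces the usual topology. We need two elementary facts, both evident in the Klein model.
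\begin{itemize}
\item[(C1)] The preimage in $S_X$ of a closed half-space is connected.
\item[(C2)] If a plane has points of $\overline X$ strictly on both sides, its preimage in $S_X$ is a Jordan curve.
\end{itemize}
Indeed, from any point one can travel in $S_X$ to a fixed maximum point of a linear function without decreasing that function. The curve in (C2) is the boundary of a convex disk, or a doubled segment.

\subsection{The nearest point map}
The nearest point retraction onto $X$ extends to a continuous retraction $\Hb\to\overline X$, defined at infinity using horoballs, and only points of $\Lambda_X$ are sent to $\Lambda_X$ \cite[\S\S1.2--1.3]{EM}. It lifts to a continuous map
\[
r_X\colon \Hb-X\longrightarrow S_X .
\]
When $\dim X=2$, the two sides of the plane of $X$ are sent to the two sheets, and points of the plane itself are sent to the rim.

A \emph{normal ray} at $p\in\partial X$ is a geodesic ray from $x(p)$ all of whose other points, including its endpoint at infinity, are sent to $p$ by $r_X$. Every $p\in\partial X$ has a normal ray, perpendicular to a supporting plane. If $r_X(w)=p$, then the ray from $x(p)$ through $w$ is a normal ray at $p$. A normal ray makes an angle of at least $\pi/2$ with every segment in $X$ that starts at $x(p)$.

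The restriction $r_X\colon\partial\H^3\to S_X$ has degree $\pm1$. If $\dim X=3$, it extends to a retraction onto $S_X$ of the region between the two spheres. If $\dim X=2$, it is a homeomorphism over each open sheet.

The following form of the Busemann--Feller lemma is well known \cite[\S1.3]{EM}.

\begin{lemma}\label{lem:contract}
If a curve $\gamma$ in $\H^3$ stays at distance at least $\delta>0$ from $X$, then its length satisfies $l(r_X\circ\gamma)\le l(\gamma)/\cosh\delta$.
\end{lemma}

\begin{proof}
Take a subarc $\gamma'$ whose endpoints have distinct nearest points $u,u'\in X$, and let $L$ be the geodesic through $u$ and $u'$. By the angle condition, the orthogonal projection of $\gamma'$ to $L$ covers $[u,u']$. A point of $\gamma'$ that projects into $[u,u']\subset X$ is at distance at least $\delta$ from $L$, so the derivative of the projection there has norm at most $1/\cosh\delta$. Hence $d(u,u')\le l(\gamma')/\cosh\delta$. Now sum over a partition of $\gamma$.
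\end{proof}

\subsection{The setting}
Let $X,Y,f$ be as in Theorem \ref{main}. A compact set of zero length is totally disconnected. In a surface, a compact totally disconnected set is nowhere dense and disconnects no open disk \cite[Theorem IV.4]{HW}. So the cluster set of $f$ at an ideal point of $S_X$ is a decreasing intersection of continua. It is therefore connected, and since it consists of ideal points of $S_Y$, it is a single point. The same holds for $f^{-1}$. Thus $f$ extends to a homeomorphism $S_X\to S_Y$, which we use to identify the two spheres.

We now have one sphere $S$, a compact set $E\subset S$ of ideal points, a path metric $d_\Sigma$ on $\Sigma=S-E$, and two continuous maps
\[
x\colon S\to\overline X,\qquad y\colon S\to\overline Y
\]
that preserve the lengths of curves in $\Sigma$. After reflecting $Y$ if necessary, we assume that $r_X,r_Y\colon\partial\H^3\to S$ have the same degree.

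A \emph{motion} is an orientation-preserving isometry $A$ of $\H^3$. To \emph{move} $Y$ by $A$ is to replace $Y,y,r_Y$ by $AY$, $A\circ y$, $r_Y\circ A^{-1}$. The two degrees remain equal in every position obtained in this way.

\section{Basic properties of normal points}\label{sec:normal}

\begin{definition}
A point $p\in\Sigma$ is \emph{$X$-normal} if $y(p)\notin X$ and $r_X(y(p))=p$. It is \emph{$Y$-normal} if $x(p)\notin Y$ and $r_Y(x(p))=p$. In either case it is a \emph{normal point}. A \emph{coincidence} is a point $p\in S$, possibly ideal, with $x(p)=y(p)$.
\end{definition}

We use the fixed point index \cite[Chapter VII]{Dol}. It is invariant under homotopies whose fixed points stay in a compact set. It equals $1$ at the fixed point of a constant map, and it vanishes on an open set without fixed points. The Lefschetz--Hopf formula says that if $T\colon S\to S$ has finitely many fixed points, then their indices add up to $1+\deg T$.

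\begin{lemma}\label{lem:index}
An $X$-normal point $p$ is an isolated fixed point of $r_X\circ y$ of index $1$. Consequently it persists: any given neighborhood of $p$ still contains an $X$-normal point after a sufficiently small motion of $Y$. The same holds for $Y$-normal points and $r_Y\circ x$.
\end{lemma}

\begin{proof}
Let $2\delta=d(y(p),X)$, and let $q\in\Sigma$ satisfy $d_\Sigma(p,q)<\delta$. The segment from $y(p)$ to $y(q)$ has length at most $d_\Sigma(p,q)$, so it stays at distance at least $\delta$ from $X$. Let $w_\tau(q)$, $0\le\tau\le1$, run along this segment at constant speed. By Lemma \ref{lem:contract},
\[
d_\Sigma\bigl(p,r_X(w_\tau(q))\bigr)\le d_\Sigma(p,q)/\cosh\delta .
\]
Thus $r_X\circ w_\tau$ is a homotopy from the constant map $p$ to $r_X\circ y$, and $p$ is its only fixed point at every stage. So the index is $1$. A small motion of $Y$ creates no fixed point on the boundary of a given small disk about $p$, so the index of this disk remains $1$. The argument for $Y$-normal points is symmetric.
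\end{proof}

\begin{proposition}\label{prop:two}
In a position without coincidences there are at most two normal points.
\end{proposition}

\begin{proof}
Work in the Klein model. For $p\in S$, the distinct points $x(p)$ and $y(p)$ lie on a unique chord of the closed ball. Name its endpoints so that
\[
g_Y(p),\quad x(p),\quad y(p),\quad g_X(p)
\]
appear along the chord in this order. The maps $g_X,g_Y\colon S\to\partial\H^3$ are continuous and nowhere equal. Hence $g_Y$ is homotopic to $-g_X$, and $\deg g_Y=-\deg g_X$. The self-maps $T_X=r_X\circ g_X$ and $T_Y=r_Y\circ g_Y$ of $S$ therefore satisfy
\begin{equation}\label{eq:deg}
\deg T_X+\deg T_Y=0 .
\end{equation}

We determine the fixed points of $T_X$. If $p$ is ideal, then $g_X(p)=y(p)$, and $r_X(y(p))=p$ would force $y(p)=x(p)$. So $p$ is not fixed. A point $p\in\Sigma$ is fixed exactly when the ray from $x(p)$ through $y(p)$ is a normal ray of $X$ at $p$, that is, when $p$ is $X$-normal.

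Let $p$ be such a point. For $q$ near $p$, the segment $[y(q),g_X(q)]$ is disjoint from $\overline X$. Sliding along it and applying $r_X$ gives a homotopy from $r_X\circ y$ to $T_X$ near $p$. At every stage, $q$ is fixed exactly when it is $X$-normal. By Lemma \ref{lem:index}, $p$ is an isolated fixed point of $T_X$ of index $1$.

It follows that there are exactly $1+\deg T_X$ points that are $X$-normal. In the same way, there are exactly $1+\deg T_Y$ points that are $Y$-normal. By \eqref{eq:deg}, these two numbers add up to $2$.
\end{proof}

\section{Removing coincidences}\label{sec:coinc}

In this section we use the upper half-space model $\C\times(0,\infty)\subset\R^3$, with $\infty\notin\Lambda_X\cup\Lambda_Y$. Then $\overline X$ and $\overline Y$ are compact in $\R^3$. Let $t_X(p)$ and $t_Y(p)$ be the heights of $x(p)$ and $y(p)$. Let $ds$ and $dA$ be the 1- and 2-dimensional Hausdorff measures of $(\Sigma,d_\Sigma)$. The Euclidean length elements of the two surfaces are $t_X\,ds$ and $t_Y\,ds$, and their Euclidean areas are
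\[
\mu_X=t_X^2\,dA,\qquad \mu_Y=t_Y^2\,dA .
\]
We regard these as measures on $S$ that give $E$ no mass.

\begin{lemma}\label{lem:area}
If $B$ is an open Euclidean ball of radius $R$ centered on $\C$, then $\mu_X(x^{-1}B)\le12\pi R^2$, and likewise for $Y$. In particular, $\mu_X$ and $\mu_Y$ are finite.
\end{lemma}

\begin{proof}
If $w\in\H^3$ is at distance $\delta>0$ from $X$, the height of its nearest point is at most $e^\delta$ times the height of $w$. Since $e^\delta/\cosh\delta<2$, Lemma \ref{lem:contract} shows that $r_X$ is locally 2-Lipschitz from the Euclidean metric on $\H^3-X$ to the metric $t_X\,ds$.

Let $Q$ be the part of $B$ above height $\epsilon>0$. Every normal ray starting in $Q$ crosses $\partial Q$, so $x^{-1}Q\subset r_X(\partial Q-X)$. The area of $\partial Q$ is at most $3\pi R^2$, and hence $\mu_X(x^{-1}Q)\le4\cdot3\pi R^2$. Let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:null}
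The set $(x-y)(E)\subset\C$ has zero area.
\end{lemma}

\begin{proof}
Fix $o\in\Sigma$. Let $M$ be a M\"obius map of the half-space onto the unit ball with $M(y(o))=0$, and put $\theta=M/|M|$. As $\delta\to0$, the sets
\[
U_\delta=\{p\in S:\dist(x(p),\Lambda_X)\le2\delta\}
\]
decrease to $E$. (Distances in this proof are Euclidean or spherical.) We take $\delta$ so small that $t_Y\le t_Y(o)/2$ on $U_\delta$. Then $\theta$ is Lipschitz on $y(U_\delta)$ and bi-Lipschitz on $\Lambda_Y$, with constants independent of $\delta$. Below, $C$ denotes constants independent of $\delta$ and $\zeta$.

For $\zeta\in\Lambda_X$ and $\rho>0$, write
\[
D(\zeta,\rho)=\{p\in S:|x(p)-\zeta|<\rho\},\qquad \gamma_\rho=\{p\in S:|x(p)-\zeta|=\rho\}.
\]
We claim that
\begin{equation}\label{eq:diam}
\diam y\bigl(E\cap D(\zeta,\delta)\bigr)^2\le C\,\mu_Y\bigl(D(\zeta,2\delta)\bigr).
\end{equation}

For $\delta<\rho<2\delta$, the hemisphere $|w-\zeta|=\rho$ is a hyperbolic plane separating $\zeta$ from $x(o)$. So $\gamma_\rho$ is a Jordan curve by (C2). Since $\Lambda_X$ has zero length, so does its image under $w\mapsto|w-\zeta|$. Thus $\gamma_\rho\subset\Sigma$ for almost every $\rho$.

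The function $|x-\zeta|$ is 1-Lipschitz for the metric $t_X\,ds$. Put $D=D(\zeta,2\delta)$. The coarea inequality \cite[2.10.25]{Fed}, the Cauchy--Schwarz inequality and Lemma \ref{lem:area} give
\[
\int_\delta^{2\delta}\Bigl(\int_{\gamma_\rho}t_Y\,ds\Bigr)d\rho
\le C\int_{D\cap\Sigma}t_Xt_Y\,dA
\le C\mu_X(D)^{1/2}\mu_Y(D)^{1/2}
\le C\delta\,\mu_Y(D)^{1/2}.
\]
So for some $\rho\in(\delta,2\delta)$ the curve $y(\gamma_\rho)$ has Euclidean length at most $C\mu_Y(D)^{1/2}$. The diameter of $\theta y(\gamma_\rho)$ then obeys a bound of the same form.

Suppose that a closed hemisphere of the unit sphere misses $\theta y(\gamma_\rho)$. It corresponds to a closed half-space with $y(o)$ on its boundary. The preimage of this half-space under $y$ contains $o$, misses $\gamma_\rho$, and is connected by (C1). It therefore misses $D(\zeta,\rho)$. Consequently, any closed spherical disk of radius less than $\pi/2$ that contains $\theta y(\gamma_\rho)$ also contains $\theta y(D(\zeta,\rho))$. This gives
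\[
\diam\theta y(D(\zeta,\rho))\le2\diam\theta y(\gamma_\rho),
\]
an inequality that is trivial if the right side is at least $\pi$. As $\theta$ is bi-Lipschitz on $\Lambda_Y$, the claim \eqref{eq:diam} follows.

Now let $\zeta_1,\dots,\zeta_N$ be a maximal subset of $\Lambda_X$ with mutual distances at least $\delta$. The sets $E_j=E\cap D(\zeta_j,\delta)$ cover $E$, and no point lies in more than $25$ of the sets $D(\zeta_j,2\delta)$. By \eqref{eq:diam},
\[
\sum_{j=1}^N\bigl(\diam\,(x-y)(E_j)\bigr)^2\le C\bigl(N\delta^2+\mu_Y(U_\delta)\bigr).
\]
Let $\delta\to0$. Then $N\delta^2\to0$, because the disks of radius $\delta/2$ about the $\zeta_j$ are disjoint and $\Lambda_X$ is a compact set of zero area. Also $\mu_Y(U_\delta)\to\mu_Y(E)=0$, because $\mu_Y$ is finite.
\end{proof}

\begin{proposition}\label{prop:always}
In every position there are at most two normal points.
\end{proposition}

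\begin{proof}
By Lemma \ref{lem:index}, three normal points would persist, in disjoint neighborhoods, under all small motions of $Y$. By Proposition \ref{prop:two}, it suffices to find arbitrarily small motions after which there is no coincidence.

Consider the motions $w\mapsto\lambda w+v$ with $\lambda>0$ and $v\in\C$. The sets $Z_\lambda=\{p\in\Sigma:t_X(p)=\lambda t_Y(p)\}$ are disjoint, so all but countably many have zero area. Choose such a $\lambda$ close to $1$. The motion produces a coincidence only if
\[
v\in(x-\lambda y)(Z_\lambda)\cup(x-\lambda y)(E).
\]
The first set has zero area because $x-\lambda y$ is locally Lipschitz on $\Sigma$. The second has zero area by Lemma \ref{lem:null}, applied to $X$ and $\lambda Y$. So we can choose $v$ close to $0$ outside both.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Three normal points}
We show that
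\begin{equation}\label{eq:goal}
d(x(p),x(q))=d(y(p),y(q))\qquad\text{for all }p,q\in\Sigma .
\end{equation}
Suppose that this fails for a pair $p_1,p_2$. Choose $p_3\in\Sigma$ with $x(p_3)$ different from $x(p_1)$ and $x(p_2)$. At each $p_j$, choose a normal ray $\alpha_j$ of $X$ and a normal ray $\beta_j$ of $Y$, both of unit speed. For a real number $s$, write $s^\pm=\max(\pm s,0)$. Define $F=(F_{12},F_{23},F_{31})\colon\R^3\to\R^3$ by
\[
F_{jk}(s_1,s_2,s_3)=d\bigl(\alpha_j(s_j^+),\alpha_k(s_k^+)\bigr)-d\bigl(\beta_j(s_j^-),\beta_k(s_k^-)\bigr).
\]

For $j\ne k$, the rays $\alpha_j$ and $\alpha_k$ have different endpoints at infinity, since $r_X$ sends these endpoints to $p_j$ and $p_k$. The two rays stay within bounded distance of the two halves of the geodesic joining their endpoints. Hence $d(\alpha_j(a),\alpha_k(b))-a-b$ is bounded for $a,b\ge0$. The same holds for $\beta_j$ and $\beta_k$. So $F$ differs by a bounded map from the invertible linear map
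\[
L(s_1,s_2,s_3)=(s_1+s_2,\ s_2+s_3,\ s_3+s_1).
\]
The map $s\mapsto s-L^{-1}F(s)$ is continuous and bounded, and by Brouwer's theorem it has a fixed point $s$. Then $F(s)=0$.

This says that the triples $(\alpha_j(s_j^+))_j$ and $(\beta_j(s_j^-))_j$ are congruent. The congruence may be taken to preserve orientation, because three points lie in a plane. After moving $Y$, together with the rays $\beta_j$, we therefore have
\[
\alpha_j(s_j^+)=\beta_j(s_j^-),\qquad j=1,2,3 .
\]
Now $p_j$ is $X$-normal if $s_j>0$, it is $Y$-normal if $s_j<0$, and it is a coincidence if $s_j=0$. Since $F_{12}(0)\neq0$, the numbers $s_1$ and $s_2$ are not both zero; say $s_1\neq0$.

If $s_2$ and $s_3$ are both nonzero, we have three normal points.

If exactly one of them, say $s_j$, is zero, translate $Y$ a short distance along $\alpha_j$. This makes $p_j$ an $X$-normal point, and the other two normal points persist by Lemma \ref{lem:index}.

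If $s_2=s_3=0$, fix a small $\epsilon>0$ and consider
\[
h(u)=d\bigl(\alpha_2(u),x(p_3)\bigr)-d\bigl(y(p_2),\beta_3(\epsilon-u)\bigr),\qquad 0\le u\le\epsilon .
\]
By the angle condition, moving out along a normal ray strictly increases the distance to every point of the convex set. Hence $h(0)<0<h(\epsilon)$, and $h(u)=0$ for some $u\in(0,\epsilon)$. The segments $[y(p_2),\beta_3(\epsilon-u)]$ and $[\alpha_2(u),x(p_3)]$ then have equal length. As $\epsilon\to0$, both tend to the non-degenerate segment $[x(p_2),x(p_3)]$. So a motion close to the identity carries the first onto the second. After this motion, $p_2$ is $X$-normal, $p_3$ is $Y$-normal, and a normal point persists near $p_1$.

In each case we have found a position with three normal points. This contradicts Proposition \ref{prop:always} and proves \eqref{eq:goal}.

\subsection{The extension}
By \eqref{eq:goal}, the map $x(p)\mapsto y(p)$ is well defined and preserves distances. Like every distance-preserving map between subsets of $\H^3$, it extends to an isometry $A$ of $\H^3$. Thus $y=A\circ x$.

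Since $\Lambda_X$ is closed and nowhere dense, each point of $X$ lies on a geodesic with neither end in $\Lambda_X$. This geodesic meets $X$ in a compact segment with endpoints in $x(\Sigma)$. So $X$ is the convex hull of $x(\Sigma)$, and likewise for $Y$. Therefore $A(X)=Y$.

If the sets are 2-dimensional, the rim consists of the points that are the only preimage of their image. Hence $f$ takes rim to rim and sheets to sheets. Composing $A$ with the reflection in the plane of $Y$ if necessary, we may arrange that it matches the sheets as $f$ does. This proves the rigidity assertion.

\subsection{Sharpness}
Let $X=Y$ be a hyperbolic half-plane whose limit set is a circular arc of length less than $\epsilon$. Its double is isometric to $\H^2$. An isometry of the double that moves a point of the rim off the rim does not extend to $\H^3$. This completes the proof of Theorem \ref{main}. \qed

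\medskip
Non-congruent examples come from Thurston's theorem, as in \cite{LLR}. That theorem says that if a compact set $\Lambda\subset\partial\H^3$ lies in no circle, then the boundary of its convex hull is a complete hyperbolic surface homeomorphic to $\partial\H^3-\Lambda$ \cite{Thu,EM}. Take for $\Lambda$ a short arc made of two circular arcs meeting at a right angle. Its convex hull is 3-dimensional, yet its boundary is isometric to $\H^2$, and so to the double of the half-plane above.

\begin{remark}
About $\Lambda_Y$ we used only that it is totally disconnected. So the theorem holds whenever one limit set has zero length and the other is totally disconnected.
\end{remark}

\begin{remark}\label{rem:pog}
Nothing above depends on this remark. In the hyperboloid model with base point $e=(1,0,0,0)$, the first component of the Pogorelov map is
\[
P_1(a,b)=\frac{2(a_1,a_2,a_3)}{a_0+b_0}.
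\]
Theorem 3.11(ii) of \cite{LLR} asserts that if $e$ is interior to both $X$ and $Y$, then the surface $\{P_1(a,f(a)):a\in\partial X\}$ lies locally on the boundary of a convex body containing $0$.

Let $X$ be a half-space, and let $Y\subsetneq X$ be a wedge with one face in $\partial X$ and with $e$ in its interior. Let $f$ fix that face and rotate the other half of $\partial X$ about the edge onto the second face. On the fixed half, $P_1(a,f(a))$ is the Klein projection of $a$, which lies in a plane $\Pi$ not containing $0$. On the other half, $f$ moves points closer to $e$. There $f(a)_0<a_0$, so $P_1(a,f(a))$ lies strictly beyond $\Pi$ as seen from $0$. At a point of the edge, a convex body as in the assertion would be supported by $\Pi$ and would have points on both sides of $\Pi$, which is impossible.

In the sphere, the zeroth coordinate increases as a point approaches $e$, and the inequality is reversed. According to \cite{Bor}, Milka's hyperbolic version of the assertion has a different hypothesis on the sides from which the two surfaces are seen.
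\end{remark}

\end{document}
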